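\documentclass[a4paper,11pt]{article}

\usepackage{a4wide, amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\re}{Re}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{remark}{Remark}

\title{\sffamily\bfseries A short proof of the density theorem\\ for the Hasse norm principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Order by discriminant the extensions of a number field with a given finite abelian Galois group $A$. Koymans and Rome proved that those satisfying the Hasse norm principle have a density. We give a shorter proof, which quotes no theorem on counting number fields. It shows that almost every such extension satisfies the principle if and only if its subfield fixed by $A[\ell]$ does, where $\ell$ is the least prime factor of $\# A$.
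\end{abstract}

\section{Introduction}
Hasse proved that, for a cyclic extension of number fields $K/k$, an element of $k^\times$ which is the norm of an idele of $K$ is already the norm of an element of $K$. This property is known as the \emph{Hasse norm principle} (HNP), and even biquadratic extensions may lack it. Frei--Loughran--Newton \cite{FLN, FLNc} studied how often it holds among the extensions with a fixed abelian Galois group $A$, ordered by discriminant. Their answer depends on $A/A[\ell]$, where $\ell$ is the least prime factor of $\# A$. If this group is cyclic, the failures have density zero. Otherwise, successes and failures both have positive lower density. Koymans--Rome \cite{KR} then showed that the density always exists. We give a simpler proof of their results, which are as follows.

\begin{theorem}
\label{tExists}
For every number field $k$ and every finite abelian group $A \neq 0$, the proportion
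\begin{equation}
\label{eRatio}
\frac{\#\{K/k : \Gal(K/k) \cong A, \ N_{k/\Q}(\Delta(K/k)) \leq X, \ \textup{the HNP holds for } K/k\}}{\#\{K/k : \Gal(K/k) \cong A, \ N_{k/\Q}(\Delta(K/k)) \leq X\}}
\end{equation}
tends to a limit $d(k, A)$ as $X \to \infty$. Here $\Delta(K/k)$ is the relative discriminant.
\end{theorem}

The same argument decides when this limit is $1$.

\begin{theorem}
\label{tCyclic}
We have $d(k, A) = 1$ whenever $A/A[\ell]$ is cyclic.
\end{theorem}

\begin{theorem}
\label{tNonCyclic}
We have $0 < d(k, A) < 1$ whenever $A/A[\ell]$ is not cyclic.
\end{theorem}

The proof of Theorem \ref{tExists} in \cite{KR} draws on the counting theorems of Wright \cite{Wright} and Wood \cite{Wood}, the Grunwald--Wang theorem, a result of Shafarevich on prescribed ramification, and a bound for the number of abelian fields with a given discriminant. We use none of these. Besides class field theory and Chebotarev's theorem, we need only the analytic continuation of Hecke $L$-functions and a Tauberian theorem.

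From \cite{KR} we keep the plan of sorting extensions by their $A/A[\ell]$-subextension and applying dominated convergence, as well as the sieve by primes with a given Frobenius element. The savings come from two observations. First, Koymans--Rome write an extension as a global lift plus a global twist, and much of their work goes into controlling the discriminant of this sum uniformly in the lift. We instead cut the tuple of local components into two pieces with disjoint supports, neither of which need be global. The discriminant is then exactly multiplicative, and the uniform bound reduces to the convergence of an Euler product. Second, outside a set of density zero, the HNP depends on the $A/A[\ell]$-subextension alone. This removes the case distinction by local specifications, and it gives a formula for $d(k, A)$, namely \eqref{eFormula}.

\begin{remark}
Our one analytic input, Lemma \ref{lCount}, is essentially the exponent $\ell$ case of Wood's results. We prove it in full by her method, and the parametrisation \eqref{eCFT} is also the one used in \cite{Wood}. Over $\Q$, the variables indexed by $A[\ell]$ are separated from the others in \cite{WA}. For summation over subextensions in greater generality, see \cite{ALOWW}, where fibres are also bounded by Euler products, and \cite{LS, Tavernier}.
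\end{remark}

\subsection*{Notation}
We fix $k$ and $A$, on which implied constants may depend. All homomorphisms are continuous, and $G_k$ is the absolute Galois group of $k$. For a finite abelian group $G$, a \emph{$G$-extension} is a surjective homomorphism $G_k \to G$. Each field in \eqref{eRatio} comes from exactly $\#\mathrm{Aut}(A)$ of the $A$-extensions, so we may count these instead.

Class field theory attaches to any $\varphi \in \Hom(G_k, G)$ local components $\varphi_v: k_v^\times \to G$. The image of $\varphi_v$ is the decomposition group $D_v(\varphi)$. For finite $v$, the inertia group is $\varphi_v(\OO_v^\times)$, and $q_v$ denotes the size of the residue field. Finally, put
\[
F := k(\zeta_\ell), \qquad \nu := \frac{\# A[\ell] - 1}{[F : k]}, \qquad g(X) := X (\log 2X)^{\nu - 1}.
\]

\section{Ingredients}
Call an alternating bilinear form $G \times G \to \Q/\Z$ \emph{locally trivial} for a $G$-extension $\varphi$ if its restriction to every $D_v(\varphi)$ is zero. The next statement is Tate's classical criterion \cite[\S 11.4]{Tate}; for this formulation see \cite[Theorem 6.1 and Lemma 6.4]{FLN}.

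\begin{theorem}[Tate]
\label{tTate}
A $G$-extension satisfies the HNP if and only if its only locally trivial form is zero.
\end{theorem}

The first half of the following consequence is well known, see \cite{Razar}.

\begin{lemma}
\label{lQuotient}
Let $\varphi$ be a $G$-extension, let $C$ be a subgroup of $G$, and let $\varphi'$ be the induced $G/C$-extension. If $\varphi$ satisfies the HNP, then so does $\varphi'$. The converse holds provided that, for all $a \in G$ and $b \in C$, some $D_v(\varphi)$ contains both $a$ and $b$.
\end{lemma}

\begin{proof}
The group $D_v(\varphi')$ is the image of $D_v(\varphi)$. Hence pulling back identifies the locally trivial forms for $\varphi'$ with those locally trivial forms for $\varphi$ that vanish on $G \times C$. Under the proviso, every locally trivial form for $\varphi$ vanishes on $G \times C$.
\end{proof}

Next we describe extensions by local data. Fix a finite set $S$ of places of $k$ containing the archimedean places, the places dividing $\# A$, and primes generating the class group. Given a finite set $T \supseteq S$, put $U_v := k_v^\times$ for $v \in T$ and $U_v := \OO_v^\times$ for $v \notin T$. The idele class group of $k$ is $(\prod_v U_v)/\OO_T^\times$, where $\OO_T^\times$ is the finitely generated group of $T$-units. Artin reciprocity therefore gives
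\begin{equation}
\label{eCFT}
\Hom(G_k, G) = \Big\{\rho \in \bigoplus_v \Hom(U_v, G) : \partial \rho = 0\Big\}, \qquad \text{where } \partial \rho := \sum_v \rho_v|_{\OO_T^\times}.
\end{equation}

It is convenient to rescale the discriminant. Let $\alpha := \# A \cdot (1 - 1/\ell)$. For a finite place $v$ and a homomorphism $\rho_v$ from $k_v^\times$ or $\OO_v^\times$ to $A$, define
\[
H_v(\rho_v) := \prod_{\chi \in \Hom(A, \mathbb{C}^\times)} q_v^{f(\chi \circ \rho_v)/\alpha} \geq 1,
\]
where $f$ is the conductor exponent. This depends only on the restriction of $\rho_v$ to $\OO_v^\times$. Put $H_v := 1$ for archimedean $v$, and call $H(\rho) := \prod_v H_v(\rho_v)$ the \emph{height} of a tuple $\rho$. By the conductor--discriminant formula, the discriminant of an $A$-extension $\varphi$ has norm $H(\varphi)^\alpha$. So we may order by height.

If $v \notin S$, then every homomorphism $\OO_v^\times \to A$ factors through the multiplicative group of the residue field. There are thus at most $\# A$ of them, and $I := \rho_v(\OO_v^\times)$ is cyclic. Counting the $\chi$ that are non-trivial on $I$ gives $H_v(\rho_v) = q_v^{(1 - 1/\# I)/(1 - 1/\ell)}$. Since $\ell$ is the least prime factor of $\# A$, either $I \subseteq A[\ell]$ or $\# I \geq \ell + 1$. With $\delta := 1/(\ell^2 - 1)$, we obtain
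\begin{equation}
\label{eTame}
H_v(\rho_v) = q_v \ \text{ if } 0 \neq I \subseteq A[\ell], \qquad H_v(\rho_v) \geq q_v^{1 + \delta} \ \text{ if } I \not\subseteq A[\ell].
\end{equation}

We shall count tuples by means of the following standard Tauberian theorem.

\begin{theorem}[{\cite[Th\'eor\`eme III]{Delange}}]
\label{tDelange}
Let $a_n \geq 0$. Suppose that $\sum_n a_n n^{-s}$ converges for $\re s > 1$ and extends holomorphically to $\re s > 1/2$, except for a pole at $s = 1$ with leading term $c (s - 1)^{-\nu}$, where $c > 0$. Then $\sum_{n \leq X} a_n \sim c \, g(X)/(\nu - 1)!$.
\end{theorem}

\begin{lemma}
\label{lCount}
Let $T \supseteq S$ be finite. Put $R_T := \bigoplus_{v \notin T} \Hom(\OO_v^\times, A[\ell])$, and let $M$ be the finite group $\Hom(\OO_T^\times, A[\ell])$. There is a constant $c_T > 0$ such that, for every $m \in M$,
\[
\#\{\rho \in R_T : \partial \rho = m, \ H(\rho) \leq X\} \sim c_T \, g(X).
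\]
\end{lemma}

\begin{proof}
Let $F'$ be obtained from $F$ by adjoining the $\ell$-th roots of all elements of $\OO_T^\times$. As $[F : k]$ is prime to $\ell$, a $T$-unit that is an $\ell$-th power in $F$ is one in $k$. So Kummer theory and our choice of $\zeta_\ell$ identify $\Gal(F'/F)$ with $\Hom(\OO_T^\times, \F_\ell)$. For a prime $w$ of $F$ above $v \notin T$, the element $\Frob_w$ becomes the restriction to $\OO_T^\times$ of the residue symbol
\[
\kappa_w: \OO_v^\times \to \F_\ell, \qquad u^{(q_w - 1)/\ell} \equiv \zeta_\ell^{\kappa_w(u)} \bmod w.
\]

The group $\Gal(F/k) \subseteq \F_\ell^\times$ acts freely on $A[\ell] - \{0\}$ by scalars. Let $b_1, \dots, b_\nu$ represent the orbits. For $v \notin T$, we have $\Hom(\OO_v^\times, A[\ell]) = 0$ unless $q_v \equiv 1 \bmod \ell$, that is, unless $v$ splits completely in $F$. In that case $\kappa_w$ identifies $\OO_v^\times/\OO_v^{\times \ell}$ with $\F_\ell$, and $\kappa_{\sigma w} = \sigma \cdot \kappa_w$ for $\sigma \in \Gal(F/k)$. Hence the maps $\kappa_w b_j$, with $w \mid v$ and $1 \leq j \leq \nu$, list the non-zero elements of $\Hom(\OO_v^\times, A[\ell])$ once each.

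A character $\chi$ of $M$ gives characters $\chi_j(h) := \chi(h b_j)$ of $\Gal(F'/F)$. Since the $b_j$ span $A[\ell]$, these are all trivial only when $\chi = 1$. For $\re s > 1$, equation \eqref{eTame} yields
\[
Z_\chi(s) := \sum_{\rho \in R_T} \frac{\chi(\partial \rho)}{H(\rho)^s} = \prod_{\substack{v \notin T \\ q_v \equiv 1 \bmod \ell}} \bigg(1 + \sum_{j = 1}^\nu \sum_{w \mid v} \frac{\chi_j(\Frob_w)}{q_w^s}\bigg) = E_\chi(s) \prod_{j = 1}^\nu L(s, \chi_j).
\]
The Euler factors of $E_\chi$ are polynomials in $q_v^{-s}$, of the form $1 + O(q_v^{-2 \re s})$ for $v \notin T$. So $E_\chi$ is holomorphic for $\re s > 1/2$, and $E_1(1) > 0$ because all its factors are positive. The Hecke $L$-function $L(s, \chi_j)$ is entire if $\chi_j \neq 1$, and equals $\zeta_F(s)$ otherwise. Thus $Z_\chi$ is holomorphic on $\re s > 1/2$ away from $s = 1$, where its pole has order $\nu$ if $\chi = 1$ and smaller order if $\chi \neq 1$. Now apply Theorem \ref{tDelange} to
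\[
\sum_{\rho \in R_T, \ \partial \rho = m} H(\rho)^{-s} = \frac{1}{\# M} \sum_\chi \chi(-m) Z_\chi(s).
\]
The leading term at $s = 1$ comes from $\chi = 1$ alone, so it does not depend on $m$.
\end{proof}

\section{\texorpdfstring{Proof of Theorem \ref{tExists}}{Proof of Theorem 1.1}}
Put $B := A/A[\ell]$, and let a bar denote composition with $A \to B$. Let $\BB$ be the set of all $\overline{\varphi}$ with $\varphi$ an $A$-extension. This set is countable, and it is non-empty since $A$-extensions exist (see also Lemma \ref{lExamples}). For $\beta \in \BB$, define
\[
N_\beta(X) := \#\{A\text{-extensions } \varphi : \overline{\varphi} = \beta, \ H(\varphi) \leq X\}.
\]
We first bound $N_\beta(X)$ uniformly in $\beta$, and then evaluate it for fixed $\beta$.

\subsection*{Step 1: Dominance}

\begin{lemma}
\label{lDominance}
There are constants $C_\beta$ with $\sum_{\beta \in \BB} C_\beta < \infty$ such that $N_\beta(X) \leq C_\beta \, g(X)$ for all $\beta \in \BB$ and all $X \geq 1$.
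\end{lemma}

\begin{proof}
View $\varphi$ as a tuple, using \eqref{eCFT} with $T = S$. Write $\varphi = \rho + \gamma$, where $\rho \in R_S$ consists of the components outside $S$ that take values in $A[\ell]$, and $\gamma$ consists of all other components. Then $H(\varphi) = H(\rho) H(\gamma)$ and $\overline{\varphi} = \overline{\gamma}$. Let $\Gamma$ be the set of all tuples $\gamma$ that arise in this way.

By Lemma \ref{lCount}, summed over $m$, the number of $\rho \in R_S$ of height at most $Y$ is $\ll g(Y)$ for $Y \geq 1$. There are none for $Y < 1$. Taking $Y = X/H(\gamma)$ gives
\[
N_\beta(X) \ll g(X) \sum_{\gamma \in \Gamma, \ \overline{\gamma} = \beta} \frac{1}{H(\gamma)}.
\]
This proves the lemma, because \eqref{eTame} shows that
\[
\sum_{\gamma \in \Gamma} \frac{1}{H(\gamma)} \leq \prod_{v \in S} \#\Hom(k_v^\times, A) \prod_{v \notin S} \bigg(1 + \frac{\# A}{q_v^{1 + \delta}}\bigg) < \infty. \qedhere
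\]
\end{proof}

\subsection*{Step 2: Convergence}
Call $\varphi \in \Hom(G_k, A)$ \emph{saturated} if, for all $a \in A$ and $b \in A[\ell]$, some $D_v(\varphi)$ contains both $a$ and $b$. Such a $\varphi$ is automatically surjective. By Lemma \ref{lQuotient}, it satisfies the HNP if and only if $\overline{\varphi}$ does.

\begin{lemma}
\label{lFibre}
For each $\beta \in \BB$ there is $c_\beta > 0$ such that $N_\beta(X) \sim c_\beta \, g(X)$. All but $o(g(X))$ of the extensions counted by $N_\beta(X)$ are saturated.
\end{lemma}

\begin{proof}
Fix an $A$-extension $\psi$ with $\overline{\psi} = \beta$. The lifts of $\beta$ to $\Hom(G_k, A)$, surjective or not, are the maps $\psi + t$ with $t \in \Hom(G_k, A[\ell])$. Let $T \supseteq S$ be any finite set outside which $\psi$ is unramified. By \eqref{eCFT}, to give $t$ is to give $\tau \in \prod_{v \in T} \Hom(k_v^\times, A[\ell])$ and $\rho \in R_T$ with $\partial \rho = -\partial \tau$. Moreover, $H(\psi + t) = H(\rho) \prod_{v \in T} H_v(\psi_v + \tau_v)$. By Lemma \ref{lCount}, the number of lifts of height at most $X$ with a given $\tau$ is asymptotic to
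\begin{equation}
\label{eProduct}
c_T \, g(X) \prod_{v \in T} H_v(\psi_v + \tau_v)^{-1}.
\end{equation}
Summing over the finitely many $\tau$, we find that the number of lifts of height at most $X$ is asymptotic to $c_\beta \, g(X)$ for some $c_\beta > 0$. Since saturated lifts are surjective, it remains to prove that they have density $1$ among all lifts.

Fix $a \in A$ and $b \in A[\ell]$. Let $P$ be the set of places $v \notin S$ that are unramified in $\psi$ and satisfy $\psi(\Frob_v) = a$ and $q_v \equiv 1 \bmod \ell$. The degree $[F : k]$ divides $\ell - 1$, so it is prime to $\# A$. Hence $F$ is linearly disjoint from the field cut out by $\psi$, and Chebotarev's theorem gives $\sum_{v \in P} 1/q_v = \infty$.

By \eqref{eProduct}, the components $\tau_v$ with $v \in T$ become independent as $X \to \infty$, and each value occurs with probability proportional to its weight $H_v(\psi_v + \tau_v)^{-1} \leq 1$. For $v \in P \cap T$ there are $(\# A[\ell])^2$ values. At least one of them kills a uniformiser and maps $\OO_v^\times$ onto $\langle b \rangle$. This value has weight at least $1/q_v$, and it gives $D_v(\psi + t) = \langle a, b \rangle$. So the lifts with no decomposition group containing both $a$ and $b$ have upper density at most
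\[
\prod_{v \in P \cap T} \bigg(1 - \frac{1}{(\# A[\ell])^2 \, q_v}\bigg).
\]
Enlarging $T$ makes this product arbitrarily small. As there are only finitely many pairs $(a, b)$, the lemma follows.
\end{proof}

Let $N_\beta^+(X)$ be the number of extensions counted by $N_\beta(X)$ that satisfy the HNP, and let $\BB^+$ be the set of $\beta \in \BB$ that satisfy the HNP. By Lemma \ref{lFibre} and the observation preceding it, $N_\beta^+(X)/g(X)$ tends to $c_\beta$ if $\beta \in \BB^+$, and to $0$ otherwise. Lemma \ref{lDominance} and dominated convergence allow us to sum these limits over $\beta$, and likewise the limits of $N_\beta(X)/g(X)$. Since $0 < \sum_{\beta \in \BB} c_\beta < \infty$, the proportion \eqref{eRatio} converges to
\begin{equation}
\label{eFormula}
d(k, A) = \sum_{\beta \in \BB^+} c_\beta \bigg/ \sum_{\beta \in \BB} c_\beta.
\end{equation}
This proves Theorem \ref{tExists}. \qed

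\begin{remark}
Along the way we have recovered Wright's asymptotic formula for the number of $A$-extensions. Dominated convergence also shows that the saturated extensions have density $1$ among all $A$-extensions, which gives the last assertion of the abstract.
\end{remark}

\section{\texorpdfstring{Proof of Theorem \ref{tCyclic}}{Proof of Theorem 1.2}}
If $B$ is cyclic, then $\BB^+ = \BB$ by Hasse's theorem, and \eqref{eFormula} equals $1$. \qed

\section{\texorpdfstring{Proof of Theorem \ref{tNonCyclic}}{Proof of Theorem 1.3}}
Every $c_\beta$ in \eqref{eFormula} is positive, so we need one element of $\BB$ that satisfies the HNP and one that fails it. They come from the next lemma. Both of its parts are known, see \cite[Proposition 5.5]{FLN} and \cite[Corollary 1.10]{FLN2}. We give a direct construction, which for the first part is the classical one of Scholz and Reichardt.

\begin{lemma}
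\label{lExamples}
There is an $A$-extension all of whose decomposition groups are cyclic, and there is an $A$-extension that satisfies the HNP.
\end{lemma}

\begin{proof}
Put $n := \# A$. For finite $T \supseteq S$, let $L_T$ be obtained from $k(\zeta_n)$ by adjoining the $n$-th roots of all elements of $\OO_T^\times$. This is a finite Galois extension of $k$, unramified outside $T$. Suppose that $v \notin T$ splits completely in $L_T$, and let $C$ be cyclic of order dividing $n$. Then $q_v \equiv 1 \bmod n$ and $\OO_T^\times \subseteq \OO_v^{\times n}$, so there is a surjection $\OO_v^\times \to C$ and it kills $\OO_T^\times$. By \eqref{eCFT}, it defines a $C$-extension $\theta_{T, v}$ that is totally ramified at $v$, unramified elsewhere, and completely split at every place of $T$.

We build both extensions one cyclic summand of $A$ at a time, starting from the trivial group. Let $\varphi'$ be the $A'$-extension constructed so far, and let $C$ be the next summand.

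For the first part, assume that $\varphi'$ has cyclic decomposition groups. Take $T \supseteq S$ containing its ramified places, and take $v \notin T$ completely split in both $L_T$ and $\varphi'$. The map $(\varphi', \theta_{T, v})$ has inertia group $C$ at $v$, so it is onto $A' \oplus C$. Its decomposition group is that of $\varphi'$ at each place of $T$, and is $C$ at $v$. All other places are unramified. So all its decomposition groups are cyclic.

For the second part, assume that $\varphi'$ satisfies the HNP and that its inertia groups outside $S$ generate $A'$. The field cut out by $\varphi'$ is then linearly disjoint from $L_S$. For each $a \in A'$, Chebotarev's theorem provides a place $v_a \notin S$ that splits completely in $L_S$, is unramified in $\varphi'$, and has $\varphi'(\Frob_{v_a}) = a$. Put
\[
\varphi := \Big(\varphi', \sum_{a \in A'} \theta_{S, v_a}\Big).
\]
At $v_a$, its inertia group is $C$ and its decomposition group is $\langle a \rangle \oplus C$. Hence its inertia groups outside $S$ generate $A' \oplus C$, and it satisfies the HNP by Lemma \ref{lQuotient}.
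\end{proof}

By Lemma \ref{lQuotient}, the second of these $A$-extensions induces an element of $\BB^+$. The first induces some $\beta \in \BB$ with cyclic decomposition groups, so every alternating form on $B$ is locally trivial for $\beta$. If $B$ is not cyclic, then it surjects onto $(\Z/p\Z)^2$ for some prime $p$, and the determinant gives a non-zero alternating form on $B$. Thus $\beta \notin \BB^+$ by Theorem \ref{tTate}, and \eqref{eFormula} gives $0 < d(k, A) < 1$. \qed

\begin{thebibliography}{99}

\bibitem{ALOWW}
B. Alberts, R. J. Lemke Oliver, J. Wang and M. M. Wood.
Inductive methods for counting number fields.
arXiv:2501.18574.

\bibitem{Delange}
H. Delange.
G\'en\'eralisation du th\'eor\`eme de Ikehara.
\emph{Ann. Sci. \'Ecole Norm. Sup. (3)} 71 (1954), 213--242.

\bibitem{FLN}
C. Frei, D. Loughran and R. Newton.
The Hasse norm principle for abelian extensions.
\emph{Amer. J. Math.} 140 (2018), 1639--1685.

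\bibitem{FLN2}
C. Frei, D. Loughran and R. Newton.
Number fields with prescribed norms (with an appendix by Y. Harpaz and O. Wittenberg).
\emph{Comment. Math. Helv.} 97 (2022), 133--181.

\bibitem{FLNc}
C. Frei, D. Loughran and R. Newton.
The Hasse norm principle for abelian extensions -- corrigendum.
arXiv:2308.11640.

\bibitem{KR}
P. Koymans and N. Rome.
A note on the Hasse norm principle.
arXiv:2301.10136.

\bibitem{WA}
P. Koymans and N. Rome.
Weak approximation on the norm one torus.
\emph{Compos. Math.} 160 (2024); arXiv:2211.05911.

\bibitem{LS}
D. Loughran and T. Santens.
Malle's conjecture and Brauer groups of stacks.
arXiv:2412.04196.

\bibitem{Razar}
M. J. Razar.
Central and genus class fields and the Hasse norm theorem.
\emph{Compos. Math.} 35 (1977), 281--298.

\bibitem{Tate}
J. Tate.
Global class field theory.
In \emph{Algebraic Number Theory} (J. W. S. Cassels and A. Fr\"ohlich, eds.), Academic Press, 1967, 162--203.

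\bibitem{Tavernier}
J. Tavernier.
Counting abelian number fields with restricted ramification type.
arXiv:2507.00448.

\bibitem{Wood}
M. M. Wood.
On the probabilities of local behaviors in abelian field extensions.
\emph{Compos. Math.} 146 (2010), 102--128.

\bibitem{Wright}
D. J. Wright.
Distribution of discriminants of abelian extensions.
\emph{Proc. London Math. Soc. (3)} 58 (1989), 17--50.

\end{thebibliography}

\end{document}
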